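\documentclass[preprint,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand\kk{\Bbbk}
\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cS{\mathcal{S}}
\newcommand\Db{\mathcal{D}^{b}}
\newcommand\op{\mathrm{op}}
\newcommand\Lotimes{\otimes^{\mathbf{L}}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Coker{Coker}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{\mathbf{R}Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\ind{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
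\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{A classification of the endomorphism rings of exceptional modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module is exceptional if it has no self-extensions in any positive degree
and its endomorphisms form a division ring.
Ringel proved that over a hereditary algebra this division ring
is always the endomorphism ring of a simple module.
We show that his theorem extends to all triangular algebras over a field
if and only if the degrees of the finite extensions of that field
are powers of a single prime.
Over every other field it fails already in global dimension two.
Over a perfect field we determine exactly which division rings occur
when those of the simple modules are prescribed.
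The answer is given by the trace ideal of a Morita context between
Grothendieck rings of bimodules.
Over a finite field, for example, the degrees that occur are
the greatest common divisors of the prescribed ones.
\end{abstract}

\end{frontmatter}

\section*{Introduction}

Our aim is to decide which division algebras arise as
endomorphism rings of exceptional modules.
We fix a field $\kk$, and all algebras and modules are finite dimensional over it.
Let us begin with the objects in question.

\begin{definition}
Let $\cS$ be a set of division algebras.
An algebra $A$ is \emph{triangular over $\cS$} if there are orthogonal idempotents
$e_1,\dots,e_n$ with sum $1$ such that
\begin{enumerate}
\item $e_iAe_j=0$ for $i>j$,
\item each $e_iAe_i$ is isomorphic to a member of $\cS$.
\end{enumerate}
A module $L$ over an algebra $A$, or an object $L$ of its bounded derived category $\Db(A)$,
is \emph{exceptional} if $\End_A(L)$ is a division algebra and
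$\Ext^i_A(L,L)=0$ for all $i\neq0$.
\end{definition}

The simple modules of a triangular algebra are exceptional,
and their endomorphism rings are the $e_iAe_i$.
The problem is whether the remaining exceptional modules bring any new division algebra.

For hereditary algebras they do not.
Crawley-Boevey~\cite{CB93} proved that the braid group acts transitively on
the full exceptional sequences of a quiver.
Ringel~\cite{Ringel94} extended this to hereditary Artin algebras, and deduced that
the endomorphism ring of an exceptional module is that of a simple module.
Kussin and Meltzer~\cite{KM02} obtained the corresponding result for exceptional curves.
These proofs complete a given exceptional object to a full sequence
and then mutate the sequence into a standard one.
Neither step is available for general triangular algebras.
An example of Bondal and Kuznetsov~\cite{Kuznetsov13} shows that a completion need not exist,
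and Chang, Haiden and Schroll~\cite{CHS23} showed that the action need not be transitive.
In these examples, however, every endomorphism ring involved is $\kk$.
As far as we know, the conclusion of Ringel's theorem has been
neither proved nor disproved for triangular algebras.
It turns out to depend on the field.

\begin{theorem}\label{thm:fields}
The following conditions on $\kk$ are equivalent.
\begin{enumerate}
\item For every triangular algebra $A$, the endomorphism ring of each exceptional
object of $\Db(A)$ is isomorphic to that of a simple $A$-module.
\item The same holds for the exceptional modules over triangular algebras
of global dimension at most two.
\item There is a prime $p$ such that every finite extension of $\kk$ has degree a power of $p$.
\end{enumerate}
\end{theorem}

So Ringel's theorem extends over the real numbers,
and it does not extend over any finite field, $p$-adic field or number field.
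We then want to list the division algebras that do occur.
Write $G(\Delta,D)$ for the Grothendieck group of $(\Delta,D)$-bimodules.
Tensor product makes $G(\Delta)\coloneqq G(\Delta,\Delta)$ a ring, and makes
the pair $G(\Delta,D)$, $G(D,\Delta)$ a Morita context between $G(\Delta)$ and $G(D)$.
The list is governed by the trace ideals of these contexts.

\begin{definition}
For a division algebra $\Delta$, let $\Tr_\cS(\Delta)\subset G(\Delta)$ be
the subgroup generated by the classes $[N\otimes_DM]$, where $D\in\cS$,
$N$ is a $(\Delta,D)$-bimodule and $M$ is a $(D,\Delta)$-bimodule.
We say that $\cS$ \emph{covers} $\Delta$ if $[\Delta]\in\Tr_\cS(\Delta)$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cS$ be a set of division algebras and $\Delta$ a separable division algebra.
The following are equivalent.
\begin{enumerate}
\item $\Delta\simeq\End_A(L)$ for an exceptional module $L$ over an algebra $A$
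which is triangular over $\cS$ and has global dimension at most two.
\item $\Delta\simeq\End_A(L)$ for an exceptional object $L\in\Db(A)$,
where $A$ is triangular over $\cS$.
\item $\cS$ covers $\Delta$.
\end{enumerate}
\end{theorem}

The bound two is optimal by Ringel's theorem.
If $\kk$ is perfect then every division algebra is separable, and the classification is complete.
In that case the list also stays the same when $A$ ranges over all algebras of
finite global dimension whose simple modules have endomorphism rings in $\cS$;
see Proposition~\ref{prop:necessary}.

\begin{example}\label{ex:finite}
Let $\kk=\FF_q$ and $\cS=\{\FF_{q^m}\mid m\in I\}$.
Then $\FF_{q^n}$ occurs if and only if $n$ is the greatest common divisor
of a non-empty subset of $I$.
For $I=\{2,3\}$ we obtain an algebra with eight simple modules,
none of them absolutely simple, and an exceptional module of dimension $20$
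whose only endomorphisms are the scalars in $\FF_q$.
\end{example}

\begin{example}\label{ex:central}
Let $\kk=\QQ$, and let $\cS$ consist of central division algebras $D_2$ and $D_3$
of degrees two and three.
Then exactly four division algebras occur, namely $\QQ$, $D_2$, $D_3$ and $D_2\otimes_\QQ D_3$.
Thus an exceptional module can have fewer endomorphisms than every simple module,
and it can also have more.
\end{example}

The bimodule Grothendieck groups used above are, for separable algebras,
the morphism groups of the noncommutative motives studied by
Tabuada and Van den Bergh~\cite{TVdB16}.
In their language, condition~(3) says that the motive of $\Delta$
is a direct summand of a sum of motives of members of $\cS$,
and (2)~$\Rightarrow$~(3) is the usual additivity of motives.
The new part is the converse.
Its pattern is that of Wall's finiteness obstruction~\cite{Wall65},
which Efimov~\cite{Efimov23} has carried over to differential graded categories:
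one attaches cells to kill homology, and a class in a Grothendieck group
decides whether the process can be closed up.
The effect of coprime degrees resembles Oliver's theorem on
group actions on acyclic complexes~\cite{Oliver75}.
Triangular algebras of global dimension two were used as universal
sources of localizations by Neeman, Ranicki and Schofield~\cite{NRS04}.
Our construction is direct and uses no result from these works.

Two questions are not settled here.
One is the implication (3)~$\Rightarrow$~(1) of Theorem~\ref{thm:main} for inseparable $\Delta$.
The other is whether two \emph{full} exceptional sequences in one derived category
can have different lists of endomorphism rings.

Section~\ref{sec:basics} expresses exceptionality through a tensor product
and gives the resolution that we compute with.
Section~\ref{sec:trace} shows that the covering condition is necessary,
and Section~\ref{sec:construction} that it is sufficient.
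In Section~\ref{sec:identification} we compute the trace ideals,
which proves Theorem~\ref{thm:fields} and the two examples.

\section{Basics on bimodules}\label{sec:basics}

The field $\kk$ acts centrally on every bimodule.
Modules are left modules, and their endomorphisms are written on the right,
so that $\End_A(Ae)=eAe$.
Throughout, $\Delta$ is a division algebra.
It is \emph{separable} if $\Delta\otimes_\kk\Delta^\op$ is semisimple.
In that case every exact sequence of $(\Delta,\Delta)$-bimodules splits,
and two bimodules with the same class in $G(\Delta)$ are isomorphic.

\subsection{Dual bimodules}

For an $(A,\Delta)$-bimodule $L$, let $L^*$ be the $(\Delta,A)$-bimodule
of right $\Delta$-linear maps $L\to\Delta$.
We recover $L$ as the space of left $\Delta$-linear maps $L^*\to\Delta$.
The same notation applies to bounded complexes of bimodules.

\begin{lemma}\label{lem:criterion}
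Let $L$ be a bounded complex of $(A,\Delta)$-bimodules.
The evaluation $L^*\Lotimes_AL\to\Delta$ is a quasi-isomorphism if and only if
$L$ is exceptional and the action of $\Delta$ induces $\Delta\simeq\End_A(L)$.
\end{lemma}
\begin{proof}
By adjunction,
\[\RHom_A(L,L)\simeq\RHom_A\bigl(L,\Hom_\Delta(L^*,\Delta)\bigr)
\simeq\Hom_\Delta(L^*\Lotimes_AL,\Delta).\]
Under this isomorphism the action map $\Delta\to\RHom_A(L,L)$ is the dual of the evaluation.
Duality over $\Delta$ is exact and faithful, so the claim follows.
\end{proof}

\begin{notation}\label{not:omega}
Let $S$ be a non-zero finite product of division algebras,
and $V$ an $(S,\Delta)$-bimodule which is faithful over $S$. Put
\[E\coloneqq V\otimes_\Delta V^*,\qquad X\coloneqq V^*\otimes_SV,\]
and let $\epsilon\colon X\to\Delta$ be the evaluation, which is surjective.
The $(S,S)$-bimodule $E$ acts on $V$ by $(v\otimes\varphi)v'=v\varphi(v')$.
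For an $(S,S)$-bimodule $B$ and a $(\Delta,\Delta)$-bimodule $Y$, we set
\[\omega(B)\coloneqq V^*\otimes_SB\otimes_SV,\qquad
\theta(Y)\coloneqq V\otimes_\Delta Y\otimes_\Delta V^*.\]
We write the tensor product over $\Delta$ of two $(\Delta,\Delta)$-bimodules
by juxtaposition. Thus
\[\omega(S)=X,\qquad\omega(E)=XX,\qquad\omega\theta(Y)=XYX.\]
\end{notation}

\begin{lemma}\label{lem:adjunction}
The functor $\omega$ is exact and faithful. It is left adjoint to $\theta$,
and a homomorphism $\gamma\colon B\to\theta(Y)$ corresponds to
\[\hat\gamma\coloneqq(\epsilon\otimes1\otimes\epsilon)\circ\omega(\gamma)\colon\omega(B)\to Y.\]
\end{lemma}
\begin{proof}
Exactness holds because $S$ is semisimple.
Let $f_i$ be the primitive idempotents of $S$.
Then $\omega(B)$ is the direct sum of the spaces
$V^*f_i\otimes_Sf_iBf_j\otimes_Sf_jV$.
The outer factors are non-zero and the tensor products are taken over division algebras,
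so $B\neq0$ implies $\omega(B)\neq0$.
Next, $Y\otimes_\Delta V^*$ is the space of right linear maps $V\to Y$,
and for a left $\Delta$-module $Y'$ the space of left linear maps $V^*\to Y'$
is $V\otimes_\Delta Y'$.
Two applications of the tensor-hom adjunction give the last statement.
\end{proof}

\subsection{Algebras with four layers}

Take $(S,S)$-bimodules $E_1$, $E_2$ and $E_3$.
Let $\Sigma\coloneqq S\times S\times S\times S$,
and let $e_0,\dots,e_3$ be the identity elements of its four factors.
We regard $U\coloneqq E_1\oplus E_2\oplus E_3$ as a $(\Sigma,\Sigma)$-bimodule
with $e_{i-1}Ue_i=E_i$, and denote its tensor algebra over $\Sigma$ by $H$.
Note that $He_0=e_0He_0\simeq S$ and $e_3H=e_3He_3\simeq S$.
Hence any subbimodule
\[R\subset e_0He_3=E_1\otimes_SE_2\otimes_SE_3\]
is an ideal of $H$. The quotient $A\coloneqq H/R$ is triangular over
the set of simple factors of $S$.

\begin{lemma}\label{lem:resolution}
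Every $A$-module $L$ has a projective resolution
\[0\to R\otimes_Se_3L\xrightarrow{\;\partial_2\;}A\otimes_\Sigma U\otimes_\Sigma L
\xrightarrow{\;\partial_1\;}A\otimes_\Sigma L\to L\to0.\]
Here $\partial_1(h\otimes u\otimes l)=hu\otimes l-h\otimes ul$,
and $\partial_2$ is the restriction of the map
\[abc\otimes l\mapsto 1\otimes a\otimes bcl+a\otimes b\otimes cl+ab\otimes c\otimes l
\qquad(a\in E_1,\ b\in E_2,\ c\in E_3).\]
In particular, $A$ has global dimension at most two.
\end{lemma}
\begin{proof}
Apply $A\otimes_H{-}$ to the standard resolution
\[0\to H\otimes_\Sigma U\otimes_\Sigma L\to H\otimes_\Sigma L\to L\to0\]
over the tensor algebra.
The kernel of the resulting map $\partial_1$ consists of the images of those elements of
$H\otimes_\Sigma U\otimes_\Sigma L$ whose boundary lies in $R\otimes_\Sigma L$.
Since $RL=0$, every element of $R\otimes_\Sigma L=R\otimes_Se_3L$
is the boundary of a unique element.
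Since $e_3U=0$, we have $R\otimes_\Sigma U=0$, so
$H\otimes_\Sigma U\otimes_\Sigma L=A\otimes_\Sigma U\otimes_\Sigma L$.
Therefore $\Ker\partial_1\simeq R\otimes_Se_3L$.
The boundary of the sum displayed in the statement is $abc\otimes l-1\otimes abcl$,
which identifies this isomorphism with $\partial_2$.
Finally $R\otimes_Se_3L$ is concentrated at $e_0$, and $Ae_0\simeq S$ is semisimple,
so this module is projective.
\end{proof}

\section{Trace ideals in Grothendieck rings}\label{sec:trace}

\subsection{Generators of the trace ideal}

The Grothendieck group $G(\Delta)$ is taken with respect to short exact sequences.
Tensor product over a division algebra is exact,
so $G(\Delta)$ is a ring with identity $[\Delta]$.

\begin{lemma}\label{lem:generators}
The subgroup $\Tr_\cS(\Delta)$ is a two-sided ideal of $G(\Delta)$.
As a group it is generated by the classes $[N\otimes_DM]$ with $D\in\cS$
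in which $N$ and $M$ are simple bimodules.
\end{lemma}
\begin{proof}
A further factor on the left can be absorbed in $N$, and one on the right in $M$.
By exactness, $[N\otimes_DM]$ depends additively on the classes of $N$ and $M$.
\end{proof}

\subsection{The obstruction}

In the next proposition $\Delta$ need not be separable.

\begin{proposition}\label{prop:necessary}
Suppose that $A$ satisfies one of the following conditions.
\begin{enumerate}
\item $A$ is triangular over $\cS$.
\item $A$ has finite global dimension, $A/\rad A$ is separable,
and the endomorphism ring of each simple module is isomorphic to a member of $\cS$.
\end{enumerate}
If $L\in\Db(A)$ is exceptional, then $\cS$ covers $\Delta\coloneqq\End_A(L)$.
\end{proposition}
\begin{proof}
We may assume that $A$ is basic. Then $A=S\oplus J$, where $J$ is the radical
and the subalgebra $S$ is a product of members of $\cS$.
In case~(2) this is the Wedderburn--Malcev theorem.
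We claim that the bimodule $A$ has a finite resolution with terms
$A\otimes_SB_r\otimes_SA$ for some $(S,S)$-bimodules $B_r$.
In case~(1) take the reduced bar resolution relative to $S$.
There $B_r=J^{\otimes_Sr}$, which vanishes for large $r$ by triangularity.
In case~(2) the bimodule $A$ has finite projective dimension by
Eilenberg's theorem~\cite{Eilenberg54}.
Every projective bimodule has the required form, because
$S\otimes_\kk S^\op$ is the semisimple quotient of $A\otimes_\kk A^\op$.

Since $L$ has no self-extensions of negative degree,
the action of $\Delta$ lifts to the level of complexes~\cite{Keller00}.
So we may represent $L$ by a bounded complex of $(A,\Delta)$-bimodules.
Then $L^*\Lotimes_AL$ is represented by a bounded complex whose terms are
direct sums of the bimodules
\[(L^i)^*\otimes_S(B_r\otimes_SL^j).\]
Their classes lie in $\Tr_\cS(\Delta)$.
By Lemma~\ref{lem:criterion}, the alternating sum of these classes is $[\Delta]$.
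\end{proof}

\section{Construction of exceptional modules}\label{sec:construction}

In this section $\Delta$ is separable, and we keep Notation~\ref{not:omega}.
Let $\Omega\subset G(\Delta)$ be the subgroup generated by the classes $[\omega(B)]$.
Most of the section is devoted to the following statement.

\begin{proposition}\label{prop:construction}
Suppose that $[\Delta]\in\Omega$.
Then there is an algebra $A=H/R$ with four layers over which $V^{\oplus4}$
is an exceptional module with endomorphism ring $\Delta$.
\end{proposition}

\subsection{The module and its complex}

Let $F$ be an $(S,S)$-bimodule, to be chosen later, and form $H$ from
\[E_1\coloneqq E,\qquad E_2\coloneqq E\oplus F,\qquad E_3\coloneqq E.\]
We define an $(H,\Delta)$-bimodule $L$ by $e_iL\coloneqq V$ for $0\le i\le3$.
Each copy of $E$ acts through its action on $V$, and $F$ acts as zero.

Put $N\coloneqq\Ker\epsilon$ and fix a bimodule splitting $X=\Delta\oplus N$.
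The bimodule $Y\coloneqq\omega(E_2)=XX\oplus\omega(F)$ then decomposes as
\[Y=\Delta\oplus N_s\oplus N_t\oplus K,\qquad
N_s\coloneqq N\Delta,\quad N_t\coloneqq\Delta N,\quad K\coloneqq NN\oplus\omega(F).\]
Both $N_s$ and $N_t$ are copies of $N$. Define $s,t\colon XX\to X$ by
\[s(x\otimes x')\coloneqq x\,\epsilon(x'),\qquad t(x\otimes x')\coloneqq\epsilon(x)\,x',\]
and extend them to $Y$ by zero on $\omega(F)$.
So $s$ is the projection onto $\Delta\oplus N_s$, and $t$ the projection onto $\Delta\oplus N_t$.

We have $e_0He_3=E\otimes_SE_2\otimes_SE=\theta(Y)$.
An element $v\otimes y\otimes\varphi$ of it acts on $e_3L$ by
$l\mapsto v\,\epsilon(s(y))\,\varphi(l)$.
Hence $L$ is a module over $A=H/R$ for every subbimodule
\begin{equation}\label{eq:relations}
R\subset\theta(N_s\oplus N_t\oplus K).
\end{equation}

\begin{lemma}\label{lem:complex}
For such $R$, the object $L^*\Lotimes_AL$ is represented by the complex
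\[0\to\omega(R)\xrightarrow{\;d_2\;}XX\oplus Y\oplus XX\xrightarrow{\;d_1\;}X^{\oplus4}\to0,\]
where
\[d_1(a,y,b)=\bigl(-s(a),\ t(a)-s(y),\ t(y)-s(b),\ t(b)\bigr)\]
and $d_2$ is the restriction to $\omega(R)\subset XYX$ of
\begin{equation}\label{eq:d2}
x\otimes y\otimes x'\mapsto
\bigl(x\otimes s(y)\epsilon(x'),\ \epsilon(x)\,y\,\epsilon(x'),\ \epsilon(x)t(y)\otimes x'\bigr).
\end{equation}
The evaluation is $(x_0,x_1,x_2,x_3)\mapsto\sum_i\epsilon(x_i)$.
\end{lemma}
\begin{proof}
Apply $L^*\otimes_A{-}$ to the resolution of Lemma~\ref{lem:resolution}.
For $u\in E_i$, $\varphi\in V^*$ and $l\in V$ we have
\[s(\varphi\otimes u\otimes l)=\varphi\otimes ul,\qquad
t(\varphi\otimes u\otimes l)=\varphi u\otimes l,\]
which gives the formula for $d_1$.
For $d_2$, take $a=v\otimes\varphi'\in E_1$, $b\in E_2$ and $c=v'\otimes\varphi''\in E_3$.
Then $\varphi\otimes abc\otimes l=x\otimes y\otimes x'$ with
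$x=\varphi\otimes v$, $y=\varphi'\otimes b\otimes v'$ and $x'=\varphi''\otimes l$.
The three terms
\[\varphi\otimes a\otimes bcl,\qquad\varphi a\otimes b\otimes cl,\qquad\varphi ab\otimes c\otimes l\]
coming from $\partial_2$ are the three components of~\eqref{eq:d2}.
\end{proof}

\begin{lemma}\label{lem:cycles}
The evaluation induces $\Coker d_1\simeq\Delta$.
Moreover, if $y_K$ denotes the component of $y\in Y$ in $K$, then
\[\pi\colon\Ker d_1\to XN\oplus K\oplus NX,\qquad(a,y,b)\mapsto(a,y_K,b)\]
is an isomorphism.
\end{lemma}
\begin{proof}
The image of $(s,t)\colon XX\to X\oplus X$ consists of the pairs $(x,x')$
with $\epsilon(x)=\epsilon(x')$.
So the image of $d_1$ contains $N^{\oplus4}$, and modulo $N^{\oplus4}$
it is the set of elements of $\Delta^{\oplus4}$ with sum zero.
This proves the first assertion.

Now consider the equation $d_1(a,y,b)=0$.
Its outer components say that $a\in XN$ and $b\in NX$.
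For such $a$ and $b$, the elements $t(a)$ and $s(b)$ lie in $N$.
The two inner components then say that the components of $y$ in $\Delta$, $N_s$ and $N_t$
are $0$, $t(a)$ and $s(b)$. They put no condition on $y_K$.
\end{proof}

\subsection{The relations}

It remains to choose $F$ and $R$ so that $d_2$ maps $\omega(R)$ isomorphically onto $\Ker d_1$.
The two outer summands in Lemma~\ref{lem:cycles} can be reached only by maps of a special form.
The middle one can be reached by an arbitrary map, thanks to Lemma~\ref{lem:adjunction}.
We therefore cover the outer summands with more relations than necessary,
and use the surplus on the middle summand.

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Put $\xi\coloneqq[X]\in G(\Delta)$, so that $[N]=\xi-1$.
The subgroup $\Omega$ contains $\xi$, $\xi^2$ and $\xi^3$, which are the classes of
$\omega(S)$, $\omega(E)$ and $\omega(E\otimes_SE)$.
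It contains $1$ by assumption.
Since $\omega$ is additive, there are $(S,S)$-bimodules $F$ and $F'$ with
\begin{equation}\label{eq:balance}
[\omega(F)]-[\omega(F')]=(2\xi-1)(\xi-1)^2.
\end{equation}
We use this $F$ in the definition of $H$, and put
\[P\coloneqq\theta(N)\oplus\theta(N)\oplus F',\qquad\text{so that}\qquad
\omega(P)=XNX\oplus XNX\oplus\omega(F').\]
The homomorphism
\[\sigma\colon\omega(P)\to XN\oplus NX,\qquad
(z,z',z'')\mapsto\bigl((1\otimes1\otimes\epsilon)(z),\ (\epsilon\otimes1\otimes1)(z')\bigr)\]
is surjective, with kernel $K'\coloneqq XNN\oplus NNX\oplus\omega(F')$. By~\eqref{eq:balance},
\[[K']-[K]=2\xi(\xi-1)^2-(\xi-1)^2+[\omega(F')]-[\omega(F)]=0.\]
As $\Delta$ is separable, there is an isomorphism $K'\simeq K$,
and it extends to a homomorphism $\omega(P)\to K$.
By Lemma~\ref{lem:adjunction} this extension equals $\hat\gamma$
for some $\gamma\colon P\to\theta(K)$. Define
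\[\rho\colon P\to\theta(N_s)\oplus\theta(N_t)\oplus\theta(K),\qquad
(p,p',p'')\mapsto\bigl(p,\ p',\ \gamma(p,p',p'')\bigr),\]
and let $R$ be its image. It satisfies~\eqref{eq:relations}.

Consider the composite
\[\pi\circ d_2\circ\omega(\rho)\colon\omega(P)\to XN\oplus K\oplus NX.\]
The map $s$ is the identity on $N_s$ and vanishes on $N_t\oplus K$, and symmetrically for $t$.
So by~\eqref{eq:d2} the two outer components of the composite form the map $\sigma$,
and its middle component is $\hat\gamma$.
Since $\sigma$ is surjective and $\hat\gamma$ maps $\Ker\sigma$ isomorphically onto $K$,
the composite is bijective.
The map $\omega(\rho)\colon\omega(P)\to\omega(R)$ is surjective by exactness.
It follows that $d_2\colon\omega(R)\to\Ker d_1$ is bijective.
By Lemmas~\ref{lem:complex} and~\ref{lem:cycles}, the evaluation
$L^*\Lotimes_AL\to\Delta$ is a quasi-isomorphism.
Now Lemma~\ref{lem:criterion} applies.
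\end{proof}

\begin{example}\label{ex:explicit}
Let $\Delta=\kk=\FF_q$ and $V=S=\FF_{q^2}\times\FF_{q^3}$.
Then $G(\Delta)=\ZZ$ and $[\omega(B)]=\dim_\kk B$.
We have $\xi=5$, so the right-hand side of~\eqref{eq:balance} is $144$,
and we may take $F=(\FF_{q^2})^{\oplus72}$ and $F'=0$.
The algebra $A$ has eight simple modules, and $\dim_\kk L=20$.
The terms of the complex in Lemma~\ref{lem:complex} have dimensions $200$, $219$ and $20$.
\end{example}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)~$\Rightarrow$~(2) is trivial,
and (2)~$\Rightarrow$~(3) is Proposition~\ref{prop:necessary}.
Assume~(3), and write
\[[\Delta]=\sum_{j=1}^r\pm[N_j\otimes_{D_j}M_j]\]
with $D_j\in\cS$ and non-zero bimodules $N_j$, $M_j$.
Let $M'_j$ be the $(D_j,\Delta)$-bimodule of left linear maps $N_j\to\Delta$,
so that $(M'_j)^*\simeq N_j$. Put
\[S\coloneqq\prod_{j=1}^r(D_j\times D_j),\qquad V\coloneqq\bigoplus_{j=1}^r(M'_j\oplus M_j),\]
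where the first copy of $D_j$ acts on $M'_j$ and the second on $M_j$.
Then $V$ is faithful over $S$.
Let $B_j$ be the space $D_j$, on which $S$ acts from the left through the first copy of $D_j$
and from the right through the second.
We have $\omega(B_j)\simeq N_j\otimes_{D_j}M_j$, and hence $[\Delta]\in\Omega$.
Proposition~\ref{prop:construction} and Lemma~\ref{lem:resolution} give~(1).
\end{proof}

The theorem passes from one division algebra to a whole triangular algebra.

\begin{corollary}
Let $B$ be a triangular algebra whose diagonal entries $\Delta_i=e_iBe_i$ are separable.
The following are equivalent.
\begin{enumerate}
\item There are an algebra $A$, triangular over $\cS$, and an $A$-module $T$ such that
$\End_A(T)\simeq B$ and $\Ext^r_A(T,T)=0$ for all $r>0$.
\item $\cS$ covers every $\Delta_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
Under~(1) the functor $T\Lotimes_B{-}\colon\Db(B)\to\Db(A)$ is fully faithful,
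since $B$ has finite global dimension.
It sends the simple $B$-modules to exceptional objects,
so Proposition~\ref{prop:necessary} gives~(2).

Conversely, for each $i$ choose an algebra $A_i$, triangular over $\cS$,
and an exceptional $A_i$-module $L_i$ with endomorphism ring $\Delta_i$.
Let $A$ be the upper triangular matrix algebra with diagonal entries $A_i$ and with entries
\[A_{ij}\coloneqq L_i\otimes_{\Delta_i}e_iBe_j\otimes_{\Delta_j}L_j^*\qquad(i<j).\]
Its multiplication is given by the actions of the $A_i$, the evaluations
$L_j^*\otimes_{A_j}L_j\to\Delta_j$ and the multiplication of $B$.
This algebra is triangular over $\cS$, and
$T\coloneqq\bigoplus_iL_i\otimes_{\Delta_i}e_iB$ is an $(A,B)$-bimodule in the same way.
Let $f_i\in A$ be the identity of $A_i$.
By Lemma~\ref{lem:criterion} we have $Af_i\Lotimes_{A_i}L_i\simeq Te_i$. Hence
\[\RHom_A(Te_i,Te_j)\simeq\RHom_{A_i}(L_i,\ L_i\otimes_{\Delta_i}e_iBe_j)\simeq e_iBe_j.\]
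Under this isomorphism, right multiplication by $b\in e_iBe_j$ corresponds to $b$.
This proves~(1).
\end{proof}

\section{Identification of the division algebras}\label{sec:identification}

\subsection{Fields with extensions of prime power degree}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
The implication (1)~$\Rightarrow$~(2) is trivial.

Suppose that (3) fails, and let $p$ be any prime.
Some finite extension has degree divisible by a prime $\ell\neq p$.
If $\ell$ divides its inseparable degree, then $\kk$ is imperfect of characteristic $\ell$
and has an extension of degree $\ell$.
Otherwise $\kk$ has a finite Galois extension whose group is not a $p$-group,
and we take the fixed field of a Sylow $p$-subgroup.
In both cases $\kk$ has a proper extension of degree prime to $p$.
Now let $\cS$ be a set of representatives of the proper finite extensions of $\kk$.
The ideal $\Tr_\cS(\kk)\subset G(\kk)=\ZZ$ contains all their degrees, so it is $\ZZ$.
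By Theorem~\ref{thm:main} there is an exceptional module with endomorphism ring $\kk$
over an algebra of global dimension at most two which is triangular over $\cS$.
Thus (2) fails.

Finally assume~(3). The dimension of any division algebra is a power of $p$,
as one sees from its center and a maximal subfield.
Let $\Delta$ and $D$ be division algebras with centers $Z$ and $Z'$.
A simple quotient of $\Delta\otimes_\kk D^\op$ has the form
$\Delta\otimes_ZC\otimes_{Z'}D^\op$ for a residue field $C$ of $Z\otimes_\kk Z'$.
Its dimension is a power of $p$, and hence so is the dimension of
every simple $(\Delta,D)$-bimodule.

Let $A$ be triangular, let $\cS$ be the set of its diagonal entries, and let
$\Delta$ be the endomorphism ring of an exceptional object.
Then $\cS$ covers $\Delta$ by Proposition~\ref{prop:necessary}.
The dimension as a left $\Delta$-module defines a homomorphism $G(\Delta)\to\ZZ$.
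It sends $[\Delta]$ to $1$, and $[N\otimes_DM]$ to
\[\dim_\Delta N\cdot\dim_DM,\]
where both dimensions are taken on the left.
By Lemma~\ref{lem:generators} this product is prime to $p$
for some $D\in\cS$ and some simple bimodules $N$ and $M$.
Both factors are powers of $p$, so both equal $1$.
The right actions on $N$ and $M$ therefore give homomorphisms of $\kk$-algebras
$D\to\Delta$ and $\Delta\to D$.
They are injective, so $\Delta\simeq D$. This is~(1).
\end{proof}

\subsection{Central division algebras}

We denote by $\ind$ the Schur index of a central simple algebra.

\begin{proposition}
Let $\cS$ be a set of central division algebras, and $\Delta$ a separable division algebra.
Then $\cS$ covers $\Delta$ if and only if $\Delta$ is central and,
for every prime $p$, the Brauer class of $\Delta$ has the same $p$-primary component
as that of some member of $\cS$.
\end{proposition}
\begin{proof}
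Let $Z$ be the center of $\Delta$.
For $D\in\cS$, the bimodule $D\otimes_\kk D$ is a direct sum of copies of $D$.
Hence $N\otimes_\kk M$ is a direct sum of copies of $N\otimes_DM$.
The former is free over $Z\otimes_\kk Z$.
So restriction to $G(Z)$ maps $\Tr_\cS(\Delta)$ into the rational multiples of $[Z\otimes_\kk Z]$.
On the other hand, it maps $[\Delta]$ to a positive multiple of $[Z]$.
As $Z$ is separable, $Z\otimes_\kk Z$ has a simple summand not isomorphic to $Z$ unless $Z=\kk$.
Thus $\Delta$ is central if it is covered.

Let $\Delta$ be central, so that $G(\Delta)=\ZZ\cdot[\Delta]$.
Let $D\in\cS$ and put $m\coloneqq\ind(\Delta\otimes_\kk D^\op)$.
The simple bimodules $N$ and $M$ both have dimension $m\deg\Delta\deg D$,
and therefore $[N\otimes_DM]=m^2[\Delta]$.
By Lemma~\ref{lem:generators}, $\cS$ covers $\Delta$ if and only if
for every prime $p$ one of these numbers $m$ is prime to $p$.
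Index and period have the same prime factors, so this is the stated condition.
\end{proof}

Together with Theorem~\ref{thm:main}, this proves Example~\ref{ex:central}.

\subsection{Finite fields}

Now let $\kk=\FF_q$. By Wedderburn's theorem every division algebra is a field.

\begin{proposition}\label{prop:finite}
The set $\cS=\{\FF_{q^m}\mid m\in I\}$ covers $\Delta=\FF_{q^n}$ if and only if
$n$ is the greatest common divisor of a non-empty subset of $I$.
\end{proposition}
\begin{proof}
The simple $(\Delta,\Delta)$-bimodules are the twists of $\Delta$ by
the elements of the cyclic group $\Gamma\coloneqq\Gal(\Delta/\kk)$,
so $G(\Delta)\simeq\ZZ\Gamma$.
Let $D=\FF_{q^m}$, and let $N$ and $M$ be simple bimodules.
Each of them is a compositum of $\Delta$ and $D$.

If $n$ divides $m$, then $N$ and $M$ have dimension one over $D$,
and $[N\otimes_DM]=(m/n)\,\tau$ for some $\tau\in\Gamma$.
If $n$ does not divide $m$, then some $\tau\neq1$ in $\Gamma$ extends to
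an automorphism of the field $N$ which fixes $D$.
The twist of $N$ by $\tau$ is then isomorphic to $N$, so
$(\tau-1)[N\otimes_DM]=0$.

Let $\mathfrak{a}\subset\ZZ$ be the ideal generated by the numbers $m/n$
with $m\in I$ and $n\mid m$.
If $\mathfrak{a}=\ZZ$, then $\Tr_\cS(\Delta)$ contains $1$ by the first case.
Conversely, a faithful character of $\Gamma$ gives a ring homomorphism
$\ZZ\Gamma\to\ZZ[\zeta_n]$, which kills the classes in the second case.
It therefore maps $\Tr_\cS(\Delta)$ into $\mathfrak{a}\ZZ[\zeta_n]$.
So $\cS$ covers $\Delta$ only if $\mathfrak{a}=\ZZ$.
The equality $\mathfrak{a}=\ZZ$ is equivalent to the condition in the statement.
\end{proof}

With Example~\ref{ex:explicit}, this proves Example~\ref{ex:finite}.
Over a finite field we can also show that the new exceptional modules never have a completion.

\begin{corollary}
Let $I$ be a set of positive integers, and let $n\notin I$ be
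the greatest common divisor of a non-empty subset of $I$.
Then there is an algebra $A$ of global dimension two,
triangular over $\{\FF_{q^m}\mid m\in I\}$,
with an exceptional module $L$ whose endomorphism ring is $\FF_{q^n}$.
This module belongs to no full exceptional sequence in $\Db(A)$,
and it is not a direct summand of any tilting complex.
\end{corollary}
\begin{proof}
The algebra and the module exist by Theorem~\ref{thm:main} and Proposition~\ref{prop:finite}.
The algebra is not hereditary, by Ringel's theorem.

Suppose that $T_1,\dots,T_r$ form a full exceptional sequence,
or are the pairwise non-isomorphic indecomposable summands of a tilting complex.
Let $\FF_{q^{m_i}}$ be the residue field of $\End_A(T_i)$.
Both structures are compatible with extension of scalars, so for every $d\ge1$
the Grothendieck group of $\Db(A\otimes_\kk\FF_{q^d})$ has rank
\[\sum_{i=1}^r\gcd(m_i,d)=\sum_{c\mid d}\phi(c)\cdot\#\{i\mid c\text{ divides }m_i\},\]
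where $\phi$ is Euler's function.
By M\"obius inversion these ranks determine, for each $c$, how many $m_i$ are divisible by $c$.
Hence they determine the multiset of the $m_i$.
Comparing with the tilting module $A$, we find that every $m_i$ lies in $I$.
So no $T_i$ is isomorphic to $L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHS23}
W.~Chang, F.~Haiden, S.~Schroll,
Braid group actions on branched coverings and full exceptional sequences,
arXiv:2301.04398.

\bibitem{CB93}
W.~Crawley-Boevey,
Exceptional sequences of representations of quivers,
in: Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14,
Amer. Math. Soc., 1993, pp. 117--124.

\bibitem{Efimov23}
A.I.~Efimov,
Wall finiteness obstruction for DG categories, preprint, 2023.

\bibitem{Eilenberg54}
S.~Eilenberg,
Algebras of cohomologically finite dimension,
Comment. Math. Helv. 28 (1954) 310--319.

\bibitem{Keller00}
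B.~Keller,
Bimodule complexes via strong homotopy actions,
Algebr. Represent. Theory 3 (2000) 357--376.

\bibitem{KM02}
D.~Kussin, H.~Meltzer,
The braid group action for exceptional curves,
Arch. Math. 79 (2002) 335--344.

\bibitem{Kuznetsov13}
A.~Kuznetsov,
A simple counterexample to the Jordan--H\"older property for derived categories,
arXiv:1304.0903.

\bibitem{NRS04}
A.~Neeman, A.~Ranicki, A.~Schofield,
Representations of algebras as universal localizations,
Math. Proc. Cambridge Philos. Soc. 136 (2004) 105--117.

\bibitem{Oliver75}
R.~Oliver,
Fixed-point sets of group actions on finite acyclic complexes,
Comment. Math. Helv. 50 (1975) 155--177.

\bibitem{Ringel94}
C.M.~Ringel,
The braid group action on the set of exceptional sequences of a hereditary Artin algebra,
in: Abelian group theory and related topics, Contemp. Math. 171,
Amer. Math. Soc., 1994, pp. 339--352.

\bibitem{TVdB16}
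G.~Tabuada, M.~Van den Bergh,
Noncommutative motives of separable algebras,
Adv. Math. 303 (2016) 1122--1161.

\bibitem{Wall65}
C.T.C.~Wall,
Finiteness conditions for CW-complexes,
Ann. of Math. (2) 81 (1965) 56--69.

\end{thebibliography}

\end{document}
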